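\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Dir}{\mathrm{D}}
\newcommand{\Abs}{\mathrm{abs}}
\newcommand{\Nor}{\mathrm{nor}}
\newcommand{\Tan}{\mathrm{tan}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title[The determinant formula for the Dirichlet-to-Neumann operator]
{A short proof of the determinant formula for the Dirichlet-to-Neumann operator on forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 58J52; Secondary: 58J32, 58J40}
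\keywords{zeta-determinant, Dirichlet-to-Neumann operator, absolute boundary conditions, invariance theory}

\begin{abstract}
Kirsten and Lee related the zeta-determinant of the Dirichlet-to-Neumann operator on $q$-forms to those of the Hodge Laplacian with absolute and Dirichlet boundary conditions. Their formula contains a curvature integral, which they evaluated on manifolds of dimension $2$ and $3$. We give a shorter proof of these results. The formula is derived from Green's identity, one variation lemma and the min-max principle, without eigenvalue perturbation theory or pseudodifferential operators with parameter. The curvature integral is read off, by invariance theory, from a matrix Riccati equation over a flat torus.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemannian manifold of dimension $m=n+1$, each of whose components meets the smooth boundary $Y$. We fix $0\leq q\leq n$ and write $\Delta=d\delta+\delta d$ for the Hodge Laplacian on $q$-forms. Let $u$ be the distance to $Y$. The pull-back of a form $\omega$ to $Y$ is denoted by $\gamma\omega$, and $\omega_{\Nor}=\gamma(\iota_{\partial_u}\omega)$. On the space $\mathcal V$ of $q$-forms of class $H^1$ with $\omega_{\Nor}=0$ we put
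\[
\mathcal E_\lambda(\omega,v)=\langle d\omega,dv\rangle_M+\langle\delta\omega,\delta v\rangle_M+\lambda\langle\omega,v\rangle_M,\qquad \lambda\geq0 .
\]
The self-adjoint operator defined by $\mathcal E_0$ on $\mathcal V$ is the Laplacian $\Delta_{\Abs}$ with absolute boundary conditions $\omega_{\Nor}=(d\omega)_{\Nor}=0$. The one defined on $\mathcal V\cap\ker\gamma$ is the Dirichlet Laplacian $\Delta_{\Dir}$, which is invertible \cite{An,Sc}.

\begin{definition}
For $\lambda\geq0$ and $\varphi\in\Omega^q(Y)$, let $P(\lambda)\varphi$ be the solution $\omega\in\mathcal V$ of $(\Delta+\lambda)\omega=0$, $\gamma\omega=\varphi$. The Dirichlet-to-Neumann operator is
$Q(\lambda)\varphi=-\big(dP(\lambda)\varphi\big)_{\Nor}$.
\end{definition}

Green's formula takes the form
\begin{equation}\label{green}
\mathcal E_\lambda(P(\lambda)\varphi,v)=\langle Q(\lambda)\varphi,\gamma v\rangle_Y,\qquad v\in\mathcal V .
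\end{equation}
Thus $Q(\lambda)>0$ for $\lambda>0$, and $\gamma$ maps $\ker\Delta_{\Abs}$ isomorphically onto $\ker Q(0)$. For an orthonormal basis $\psi_1,\dots,\psi_\ell$ of $\ker\Delta_{\Abs}$ we set $\mathcal S=\big(\langle\gamma\psi_i,\gamma\psi_j\rangle_Y\big)_{i,j}$.

For a non-negative operator $T$, let $\zeta_T(s)=\sum\theta^{-s}$, summed over the non-zero eigenvalues, and $\ln\Det^\ast T=-\zeta_T'(0)$. We omit the asterisk if $T$ is invertible. We use the following standard facts.
\begin{itemize}
\item[(F1)] The resolvents of $\Delta_{\Abs}$ and $\Delta_{\Dir}$ map $L^2(M)$ to $H^2(M)$, and $P(\lambda)$ is bounded from $L^2(Y)$ to $H^{1/2}(M)$ \cite{LM,Sc}.
\item[(F2)] For each fixed $\lambda\geq0$, $Q(\lambda)$ is a self-adjoint classical elliptic pseudodifferential operator of order $1$ \cite{Ca,RS}. The zeta function of a non-negative operator of this kind continues meromorphically and is regular at $0$ \cite{Se}.
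\item[(F3)] If $B$ is $\Delta_{\Abs}$, $\Delta_{\Dir}$ or the Hodge Laplacian $\Delta_Y$ of $Y$, and $d$ is the dimension of the underlying manifold, then $\Tr e^{-tB}\sim\sum_{j\geq0}c_j(B)\,t^{(j-d)/2}$ as $t\to0^+$ \cite{Gi}.
\end{itemize}

Kirsten and Lee \cite[Theorem 2.4]{KL} proved that
\begin{equation}\label{main}
\ln\Det^\ast\Delta_{\Abs}-\ln\Det\Delta_{\Dir}=a_0-\ln\det\mathcal S+\ln\Det^\ast Q(0),
\end{equation}
where $-a_0$ is the constant term of $\ln\Det Q(\lambda)$ as $\lambda\to\infty$. They showed that $a_0$ is a curvature integral over $Y$ which vanishes for a product collar, and they evaluated it for $m=2,3$ \cite[Theorems 4.3 and 4.5]{KL}. We reprove all of these statements in Theorems \ref{thm:main}, \ref{thm:local} and \ref{thm:values}.

Formulas of this type go back to Forman \cite{Fo} and to Burghelea, Friedlander and Kappeler \cite{BFK}; see also \cite{Ca,LP}. Speciel \cite{Sp} recently gave a different proof for invertible problems, by deforming the boundary condition. The proofs in \cite{KL,Sp} both rely on the asymptotic expansion in the Appendix of \cite{BFK}. We keep from \cite{BFK,KL} the idea of differentiating in $\lambda$, and the trace identity in Lemma \ref{lem:poly} is theirs. The rest of the proof of \eqref{main} is simplified in two ways. First, we remove the kernel by a fixed finite rank perturbation, and use the classical description of $Q(\lambda)^{-1}$ as the boundary value of the resolvent (cf.\ \cite{Ca}). No eigenvalue branches have to be followed. Second, we treat the product case by Dirichlet--Neumann bracketing. As a result, Section 2 uses no symbol calculus with parameter.

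The largest saving is in the evaluation of $a_0$. In \cite{KL}, following \cite{KL2,LU,PS}, three terms of the symbol of $Q(\lambda)$ and of its resolvent are computed for a general metric, which leads to twelve integrals when $m=3$. We only prove, in Section 3, that $a_0$ is local. In Section 4 we then apply the method of universal coefficients, as Branson and Gilkey \cite{BG} did for the heat trace. It suffices to consider metrics over a torus, where symbols multiply as matrices and all terms containing the Weitzenb\"ock curvature drop out. Warped products were used earlier for the gluing formula in \cite{KL1}.

\section{Comparison of $\ln\Det^\ast Q(0)$ with $\ln\Det^\ast\Delta_{\Abs}-\ln\Det\Delta_{\Dir}$}

We denote the Schatten classes by $\mathcal C_p$. The first lemma is a form of the usual variation formula (cf.\ \cite{BFK,Fo}).

\begin{lemma}\label{lem:var}
Let $T(\tau)$, with $\tau$ in a compact interval, be positive invertible classical elliptic operators of order $1$ on $Y$. Suppose that $T(\tau)-T(\tau_0)$ is a $C^k$ family of bounded operators and that $\partial_\tau^jT$ is continuous in $\mathcal C_{k/j}$ for $1\leq j\leq k$. Then $\ln\Det T$ is of class $C^k$, with
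\[
\partial_\tau^k\ln\Det T=\Tr\partial_\tau^{k-1}(T^{-1}T'),
\]
and $\zeta_T(0)$ is a polynomial in $\tau$ of degree less than $k$.
\end{lemma}

\begin{proof}
Since $\partial_\tau\Tr e^{-tT}=-t\Tr(e^{-tT}T')$, for large $\re s$ we have
\[
\partial_\tau^k\zeta_T(s)=Z(s,\tau):=-\frac1{\Gamma(s)}\int_0^\infty t^{s}\,\Tr\partial_\tau^{k-1}(e^{-tT}T')\,dt .
\]
By Duhamel's formula, $\partial_\tau^{k-1}(e^{-tT}T')$ is a sum of integrals of products of heat operators and derivatives of $T$, the orders of the derivatives adding up to $k$. H\"older's inequality bounds its trace norm by $Ce^{-ct}$ with $c>0$. So $Z$ is continuous in $\tau$ and holomorphic for $\re s>-1$, with
\[
Z(0,\tau)=0,\qquad -\partial_sZ(0,\tau)=\Tr\partial_\tau^{k-1}(T^{-1}T').
\]
For large $\re s$, the difference between $\zeta_T(s)$ and the $k$-fold integral of $Z$ from $\tau_0$ is a polynomial in $\tau$ of degree less than $k$. This amounts to a linear relation among any $k+1$ of its values, so it persists under analytic continuation in $s$. Now take the value and the derivative at $s=0$.
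\end{proof}

\begin{lemma}\label{lem:poly}
There is a polynomial $p(\lambda)=a_0+a_1\lambda+\cdots$ such that, for $\lambda>0$,
\[
\ln\Det(\Delta_{\Abs}+\lambda)-\ln\Det(\Delta_{\Dir}+\lambda)=p(\lambda)+\ln\Det Q(\lambda).
\]
\end{lemma}

\begin{proof}
Put $R=(\Delta_{\Abs}+\lambda)^{-1}$ and $R_{\Dir}=(\Delta_{\Dir}+\lambda)^{-1}$. Uniqueness for the Dirichlet problem gives
\[
R-R_{\Dir}=P\gamma R,\qquad P(\lambda)-P(\lambda_0)=-(\lambda-\lambda_0)R_{\Dir}(\lambda)P(\lambda_0).
\]
Taking $v=Rf$ and $v=P(\lambda_0)\varphi_0$ in \eqref{green} gives
\[
P^\ast=Q\gamma R,\qquad Q(\lambda)-Q(\lambda_0)=(\lambda-\lambda_0)P(\lambda_0)^\ast P(\lambda).
\]
Hence
\begin{equation}\label{derivs}
P'=-R_{\Dir}P,\qquad \partial_\lambda^jQ=(-1)^{j-1}j!\,P^\ast R_{\Dir}^{j-1}P,\qquad Q^{-1}Q'=\gamma RP .
\end{equation}
Let $k=2m+1$. By (F1), $P\in\mathcal C_k$ and $R,R_{\Dir}\in\mathcal C_{k-1}$, continuously in $\lambda$. Thus Lemma \ref{lem:var} applies to $Q(\lambda)$, and $R^aR_{\Dir}^b$ is of trace class when $a+b=k-1$. Since $\gamma R$ and $P$ are bounded,
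\begin{align*}
\frac{\partial_\lambda^k\ln\Det Q}{(k-1)!}&=\sum_{a+b=k-1}\Tr\big(\gamma R\cdot R^aR_{\Dir}^b\cdot P\big)\\
&=\sum_{a+b=k-1}\Tr\big(R^aR_{\Dir}^b(R-R_{\Dir})\big)=\Tr R^k-\Tr R_{\Dir}^k .
\end{align*}
For $B=\Delta_{\Abs}$ or $\Delta_{\Dir}$, the identity $\partial_\lambda\zeta_{B+\lambda}(s)=-s\zeta_{B+\lambda}(s+1)$ gives $\partial_\lambda^k\ln\Det(B+\lambda)=(k-1)!\Tr(B+\lambda)^{-k}$. So the three logarithms satisfy the asserted identity after $k$ differentiations.
\end{proof}

We first let $\lambda\to0^+$.

\begin{lemma}\label{lem:zero}
$\ln\Det Q(\lambda)=\ell\ln\lambda-\ln\det\mathcal S+\ln\Det^\ast Q(0)+o(1)$ as $\lambda\to0^+$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\ker Q(0)$. Lemma \ref{lem:var} with $k=1$, applied to $Q(\lambda)+\tau\Pi$ for $0\leq\tau\leq1$, gives
\[
\Det(Q(\lambda)+\Pi)=\Det Q(\lambda)\cdot\det\big(1+\Pi Q(\lambda)^{-1}\Pi\big).
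\]
By \eqref{derivs}, the same lemma applies to $Q(\lambda)+\Pi$ for $0\leq\lambda\leq1$. So the left side tends to $\Det(Q(0)+\Pi)=\Det^\ast Q(0)$.

Extend $\psi_1,\dots,\psi_\ell$ to an orthonormal eigenbasis $\{\psi_j\}$ of $\Delta_{\Abs}$, with eigenvalues $\lambda_j$. For $w=PQ^{-1}\varphi$, formula \eqref{green} gives $(\lambda_j+\lambda)\langle w,\psi_j\rangle_M=\langle\varphi,\gamma\psi_j\rangle_Y$ and
\[
\langle Q(\lambda)^{-1}\varphi,\varphi\rangle_Y=\mathcal E_\lambda(w,w)=\sum_j\frac{|\langle\varphi,\gamma\psi_j\rangle_Y|^2}{\lambda_j+\lambda}.
\]
The sum over $j>\ell$ stays bounded as $\lambda\to0^+$. Therefore $\lambda\Pi Q(\lambda)^{-1}\Pi$ tends to $\sum_{j\leq\ell}\langle\,\cdot\,,\gamma\psi_j\rangle_Y\gamma\psi_j$, whose determinant on $\ker Q(0)$ is $\det\mathcal S$. Thus $\lambda^\ell\det(1+\Pi Q(\lambda)^{-1}\Pi)\to\det\mathcal S$.
\end{proof}

We next let $\lambda\to\infty$. For $B$ as in (F3), the Mellin transform of $e^{-t\lambda}\Tr e^{-tB}$ gives (cf.\ \cite{Vo})
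\begin{equation}\label{mellin}
\zeta_{B+\lambda}(s)=\sum_{j=0}^{d}c_j(B)\,\frac{\Gamma(s+\frac{j-d}2)}{\Gamma(s)}\,\lambda^{\frac{d-j}2-s}+\varepsilon(s),
\end{equation}
where $\varepsilon(0)=0$ and $\varepsilon'(0)=O(\lambda^{-1/2})$. Hence, up to $o(1)$, $\ln\Det(B+\lambda)$ is a linear combination of the functions $\lambda^{j/2}$ and $\lambda^{j/2}\ln\lambda$. It has no constant term, because the summand $j=d$ is $c_d(B)\lambda^{-s}$. By Lemma \ref{lem:poly}, $\ln\Det Q(\lambda)$ has an expansion of the same kind, with constant term $-a_0$.

\begin{lemma}\label{lem:prod}
If the metric is a product on a collar $[0,a]\times Y$, then $a_0=0$.
\end{lemma}

\begin{proof}
Write $\Delta=\nabla^\ast\nabla-E$ and take $\lambda>\sup|E|$. As $Y$ is totally geodesic, the Bochner formula has no boundary term on $\mathcal V$ \cite{Sc}:
\[
\mathcal E_\lambda(\omega,\omega)=\int_M\big(|\nabla\omega|^2+\langle(\lambda-E)\omega,\omega\rangle\big).
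\]
The integrand is non-negative. The collar contributes $\int_0^a(\|\partial_u\omega\|_Y^2+\|N\omega\|_Y^2)\,du$, where $N=\sqrt{\Delta_Y+\lambda}$ acts separately on the tangential and normal parts. By \eqref{green}, $\langle Q\varphi,\varphi\rangle_Y$ is the minimum of $\mathcal E_\lambda(\omega,\omega)$ over $\omega\in\mathcal V$ with $\gamma\omega=\varphi$. We get a lower bound by discarding the integral outside the collar, and an upper bound by requiring $\omega$ to vanish there. Minimizing on each eigenspace of $N$ on $\Omega^q(Y)$, we find
\[
N\tanh(aN)\leq Q(\lambda)\leq N\coth(aN).
\]
The functions $x\tanh(ax)$ and $x\coth(ax)$ are increasing. By the min-max principle, the ordered eigenvalues $\theta_j$ of $Q(\lambda)$ and $\nu_j$ of $N$ satisfy $|\ln(\theta_j/\nu_j)|\leq\ln\coth(a\nu_j)$. So $\sum_j(\theta_j^{-s}-\nu_j^{-s})$ converges locally uniformly in $s\in\mathbb C$, and
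\[
\big|\ln\Det Q(\lambda)-\tfrac12\ln\Det(\Delta_Y+\lambda)\big|\leq\sum_j\ln\coth(a\nu_j)\longrightarrow0\qquad(\lambda\to\infty).
\]
By \eqref{mellin}, $\ln\Det(\Delta_Y+\lambda)$ has no constant term.
\end{proof}

As $\lambda\to0^+$, we have $\ln\Det(\Delta_{\Abs}+\lambda)=\ell\ln\lambda+\ln\Det^\ast\Delta_{\Abs}+o(1)$, while $\Det(\Delta_{\Dir}+\lambda)\to\Det\Delta_{\Dir}$. Inserting these limits and Lemma \ref{lem:zero} into Lemma \ref{lem:poly}, we arrive at the main theorem.

\begin{theorem}\label{thm:main}
For $0\leq q\leq m-1$,
\[
\ln\Det^\ast\Delta_{\Abs}-\ln\Det\Delta_{\Dir}=a_0-\ln\det\mathcal S+\ln\Det^\ast Q(0),
\]
where $-a_0$ is the constant term in the expansion of $\ln\Det Q(\lambda)$ as $\lambda\to\infty$. If the metric is a product near $Y$, then $a_0=0$.
\end{theorem}

\section{The symbol of $Q(\lambda)$ and the locality of $a_0$}

Put $\mu=\sqrt\lambda\geq1$ and $\rho=(|\xi|^2+\mu^2)^{1/2}$. Let $\Psi^r$ be the class of pseudodifferential operators on $Y$ with parameter $\mu$ whose local symbols satisfy $|\partial_y^{\beta'}\partial_\xi^\beta b|\leq C_{\beta\beta'}\rho^{r-|\beta|}$ \cite[\S9]{Sh}. We need the composition formula, G\aa rding's inequality, and the bound $O(\mu^{r+n})$ for the trace norm of an element of $\Psi^r$ with $r<-n$.

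Near $Y$ we use an orthonormal coframe $e^1,\dots,e^n,e^m=du$ which is parallel along the normal geodesics. A prime now means $\partial_u$. Let $\kappa_1,\dots,\kappa_n$ be the principal curvatures of the level sets of $u$, positive for a Euclidean ball, and let $h=\sum\kappa_\alpha$. Then
\[
\Delta=-\partial_u^2+h\,\partial_u+L(u),
\]
where $L(u)+E$ is the connection Laplacian along the level set. Define $\Lambda(u)$ by requiring $w'=-\Lambda(u)w$ on the level $u$ for every $q$-form $w$ that solves $(\Delta+\lambda)w=0$ on the inner side of that level. The Dirichlet problem for $\Delta+\mu^2$ is elliptic with parameter, which has the following standard consequence (\cite[Chapter 3]{Gr}; see also \cite{BFK,LU}).
\begin{itemize}
\item[(F4)] $\Lambda(u)\in\Psi^1$ depends smoothly on $u$, and its symbol has an expansion $\rho+\Lambda_0+\Lambda_{-1}+\cdots$ with $\Lambda_{1-j}$ homogeneous of degree $1-j$ in $(\xi,\mu)$.
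\end{itemize}
Differentiating $w'=-\Lambda w$ gives the Riccati equation
\begin{equation}\label{riccati}
\Lambda^2+h\Lambda=L+\mu^2+\Lambda' .
\end{equation}
In a principal frame, $d=\sum e^i\wedge\nabla_{e_i}$ and $\nabla_{e_\alpha}e_m=-\kappa_\alpha e_\alpha$ give $(d\omega)_{\Nor}=\gamma\omega'-\sigma\gamma\omega$ whenever $\omega_{\Nor}=0$ on $Y$. Here $\sigma=\sum\kappa_\alpha\,e^\alpha\wedge\iota_{e_\alpha}$. Writing $\Lambda_{\Tan}$ for the tangential block of $\Lambda(0)$, we get
\begin{equation}\label{block}
Q(\lambda)=\Lambda_{\Tan}+\sigma .
\end{equation}
We denote the homogeneous terms of the symbol of $Q(\lambda)$ by $Q_1=\rho,\ Q_0,\ Q_{-1},\dots$.

Say that a symbol has \emph{type} $(d,j)$ if it is a finite sum of terms $c\,\xi^\beta\rho^{d-|\beta|}$ of the following kind: $c$ is a universal polynomial in the derivatives of the coframe, with coefficients depending smoothly on the coframe, and each monomial contains $j$ differentiations in all. The part of degree $2-j$ in \eqref{riccati} expresses $2\rho\Lambda_{1-j}$ through the earlier terms. By induction, $\Lambda_{1-j}$ and $Q_{1-j}$ have type $(1-j,j)$.

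In each chart put $G_0=e^{-t\rho}$, and for $j\geq1$ solve
\begin{equation}\label{transport}
(\partial_t+\rho)G_j=-\sum_{l<j}\ \sum_{|\beta|+i=j-l}\frac1{\beta!}\,\partial_\xi^\beta Q_{1-i}\,D_y^\beta G_l,\qquad G_j|_{t=0}=0 ,
\end{equation}
where $D_y=-\sqrt{-1}\,\partial_y$. By induction, $G_j$ is a finite sum $e^{-t\rho}\sum_{k\geq1}t^kc_{jk}$ with $c_{jk}$ of type $(k-j,j)$. For large $\re s$ define
\begin{equation}\label{fj}
f_j(y,s)=\frac1{(2\pi)^n\,\Gamma(s)}\int_{T_y^\ast Y}\int_0^\infty t^{s-1}\tr G_j\big|_{\mu=1}\,dt\,d\xi .
\end{equation}
The $t$-integral, with the factor $1/\Gamma(s)$, turns $t^ke^{-t\rho}$ into $s(s+1)\cdots(s+k-1)\rho^{-s-k}$. In the $\xi$-integral odd monomials give zero, and
\begin{equation}\label{beta}
\int_{\mathbb R^n}\xi^{2\beta}(1+|\xi|^2)^{-z}\,d\xi=\frac{\Gamma(z-|\beta|-\frac n2)}{\Gamma(z)}\prod_{\alpha=1}^n\Gamma\big(\beta_\alpha+\tfrac12\big).
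\end{equation}
So $f_j$ is meromorphic in $s$. It is regular at $s=0$: for $j\geq1$ the factor $s$ cancels a possible simple pole, and $f_0$ is a constant multiple of $\Gamma(\frac{s-n}2)/\Gamma(\frac s2)$.

The next lemma is the case we need of the expansion in the Appendix of \cite{BFK}. A heat parametrix gives a short proof.

\begin{lemma}\label{lem:exp}
For $0\leq j\leq n+1$, the function $f_j$ is independent of the chart and the coframe. For large $\mu$,
\[
\zeta_{Q(\lambda)}(s)=\sum_{j=0}^{n+1}\mu^{n-j-s}\int_Yf_j(y,s)\,dy+\varepsilon(s),\qquad \varepsilon(0)=0,\quad\varepsilon'(0)=O(\mu^{-2}).
\]
\end{lemma}

\begin{proof}
Take a partition of unity $\{\chi_U\}$ subordinate to charts $U$, and cutoffs $\widetilde\chi_U$ in $U$ equal to $1$ near the support of $\chi_U$. Put
\[
G(t)=\sum_U\widetilde\chi_U\Op(G_0+\dots+G_{n+1})\chi_U,\qquad F(t)=(\partial_t+Q)G(t).
\]
Then $G(0)=1$. Since $\rho\geq\mu$, the symbols $e^{t\mu/2}G_j$ have order $-j$ uniformly in $t\geq0$. By \eqref{transport}, $e^{t\mu/2}F(t)$ is therefore bounded in $\Psi^{-n-1}$, so its trace norm is $O(\mu^{-1})$. G\aa rding's inequality gives $Q\geq\mu/2$ for large $\mu$. Hence
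\[
\|G(t)-e^{-tQ}\|_1=\Big\|\int_0^te^{-(t-t_1)Q}F(t_1)\,dt_1\Big\|_1\leq C\,t\,\mu^{-1}e^{-t\mu/2}.
\]
Multiply by $\chi\in C^\infty(Y)$, take the trace and the Mellin transform, and rescale $t$ and $\xi$ by $\mu$. This yields
\[
\Tr(\chi Q^{-s})=\sum_{j=0}^{n+1}\mu^{n-j-s}\sum_U\int_Y\chi\,\chi_Uf_j\,dy+\varepsilon(s),
\]
where $\Gamma(s)\varepsilon(s)$ is holomorphic and $O(\mu^{-2-\re s})$ for $\re s>-1$. The left side involves no choices, and the powers of $\mu$ determine their coefficients. As $\chi$ and the partition are arbitrary, $f_j$ is intrinsic. Now set $\chi=1$.
\end{proof}

The constant term of $\zeta_{Q(\lambda)}'(0)$ comes from $j=n$ alone. To evaluate $f_n$ at $y$, choose normal coordinates on $Y$ centered at $y$ and a radially parallel coframe. The derivatives of the coframe at $y$ are then universal polynomials in the curvature tensor, the second fundamental form and their covariant derivatives \cite{Gi}. We give these two tensors the weights $2$ and $1$, and add $1$ for each derivative. By Lemma \ref{lem:exp}, the result does not depend on the orthonormal basis of $T_yY$. This proves the following theorem.

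\begin{theorem}\label{thm:local}
We have $a_0=\int_Ya_0(y)\,dy$, where $a_0(y)=\partial_sf_n(y,0)$. The density $a_0(y)$ is an $O(n)$-invariant polynomial of weight $n$, depending only on $m$ and $q$, in the curvature tensor of $M$, the second fundamental form of $Y$ and their covariant derivatives.
\end{theorem}

The logarithmic terms of the same expansions give \cite[Theorem 2.8]{KL}.

\begin{corollary}
For $\lambda>0$ we have $\zeta_{Q(\lambda)}(0)=2\big(\zeta_{\Delta_{\Abs}+\lambda}(0)-\zeta_{\Delta_{\Dir}+\lambda}(0)\big)$. Moreover, $\zeta_{Q(0)}(0)+\ell=2\big(\zeta_{\Delta_{\Abs}}(0)+\ell-\zeta_{\Delta_{\Dir}}(0)\big)$.
\end{corollary}

\begin{proof}
The coefficient of $\ln\lambda$ is $\zeta_{B+\lambda}(0)$ in the expansion of $\ln\Det(B+\lambda)$, and $\frac12\zeta_{Q(\lambda)}(0)$ in that of $\ln\Det Q(\lambda)$. These are polynomials in $\lambda$ by \eqref{mellin} and Lemma \ref{lem:var}, so Lemma \ref{lem:poly} gives the first identity. By Lemma \ref{lem:var}, $\zeta_{Q(\lambda)}(0)=\zeta_{Q(\lambda)+\Pi}(0)\to\zeta_{Q(0)}(0)+\ell$ as $\lambda\to0^+$, which gives the second.
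\end{proof}

\section{The value of $a_0$ when $\dim M$ is $2$ or $3$}

Put $|\kappa|^2=\sum\kappa_\alpha^2$ and $\Ric_{mm}=\Ric^M(\partial_u,\partial_u)$, and let $\tau_M,\tau_Y$ be the scalar curvatures. By Weyl's theorem and the Gauss equation, the invariants of weight $1$ are the multiples of $h$, and those of weight $2$ are spanned by
\[
h^2,\qquad|\kappa|^2,\qquad\Ric_{mm},\qquad\tau_Y
\]
(see \cite{BG,Gi}). For $n=2$, the first three vanish on the product $[0,1]\times S^2$. By Lemma \ref{lem:prod}, the coefficient of $\tau_Y$ in $a_0(y)$ is therefore zero. The remaining coefficients can be found from the metrics
\[
g=du^2+\sum_{\alpha=1}^nr_\alpha(u)^2dy_\alpha^2\quad\text{on }[0,1]\times\mathbb T^n,\qquad r_\alpha(0)=1 .
\]
Indeed, here $\kappa_\alpha=-r_\alpha'/r_\alpha$ and $\Ric_{mm}=h'-|\kappa|^2$, and these take arbitrary values at $u=0$.

For such a metric, take $e^\alpha=r_\alpha dy_\alpha$. Then
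\[
\nabla_{e_\alpha}=r_\alpha^{-1}\partial_{y_\alpha}+\kappa_\alpha J_\alpha,\qquad J_\alpha=e^m\wedge\iota_{e_\alpha}-e^\alpha\wedge\iota_{e_m},\qquad L=-\sum\nabla_{e_\alpha}^2-E .
\]
Thus $L+\mu^2$ has the symbol $\rho^2+2V+W$, where $W$ is independent of $\xi$ and
\[
V=-\sqrt{-1}\sum_\alpha\kappa_\alpha r_\alpha^{-1}\xi_\alpha J_\alpha .
\]
The matrix $V$ is Hermitian and interchanges tangential and normal forms. We put
\[
x_\alpha=\frac{\xi_\alpha^2}{r_\alpha^2\rho^2},\qquad K=\frac{\rho'}\rho=\sum\kappa_\alpha x_\alpha .
\]
Since $x_\alpha'=2(\kappa_\alpha-K)x_\alpha$, we have $K'=\sum(\kappa_\alpha'+2\kappa_\alpha^2)x_\alpha-2K^2$.

Nothing depends on $y$, so symbols compose as matrices. The parts of degree $1$ and $0$ in \eqref{riccati} read
\[
\Lambda_0=\frac{K-h}2+\frac V\rho,\qquad 2\rho\Lambda_{-1}=W+\Lambda_0'+\frac{h^2}4-\Big(\frac K2+\frac V\rho\Big)^2 .
\]
For a tangential basis form $e^I$, $|I|=q$, put $\sigma_I=\sum_{\alpha\in I}\kappa_\alpha$ and $c_I=\sigma_I-h/2$. Note that $|Ve^I|^2=\rho^2\sum_{\alpha\in I}\kappa_\alpha^2x_\alpha$. By \eqref{block}, $Q_0$ is diagonal, and the diagonal entries at $e^I$ are
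\begin{equation}\label{entries}
Q_0=\frac K2+c_I,\qquad 2\rho Q_{-1}\equiv\frac{K'}2-\frac{K^2}4-\sum_{\alpha\in I}\kappa_\alpha^2x_\alpha .
\end{equation}
Here $\equiv$ means equality up to terms independent of $\xi$. Finally, \eqref{transport} gives
\[
G_1=-tQ_0e^{-t\rho},\qquad G_2=\big(\tfrac12t^2Q_0^2-tQ_{-1}\big)e^{-t\rho}.
\]
From now on $u=0$ and $\mu=1$.

Suppose that $m=2$, and write $\kappa=\kappa_1$. Then $Q_0=q\kappa-\frac12\kappa\rho^{-2}$, and \eqref{fj} and \eqref{beta} give
\[
f_1=-\frac s{2\pi}\int_{\mathbb R}\rho^{-s-1}Q_0\,d\xi=-\frac{q\kappa}{\sqrt\pi}\,\frac{\Gamma(1+\frac s2)}{\Gamma(\frac{1+s}2)}+\frac{\kappa s}{2\pi}+O(s^2).
\]
The quotient of Gamma functions equals $\pi^{-1/2}(1+s\ln2+O(s^2))$. Hence
\begin{equation}\label{dim2}
a_0(y)=\frac{1-2q\ln2}{2\pi}\,\kappa .
\end{equation}

Suppose that $m=3$, and set $\langle\phi\rangle_s=\frac s{2\pi}\int_{\mathbb R^2}\rho^{-s-2}\phi\,d\xi$. By \eqref{beta},
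\[
\langle1\rangle_s=1,\qquad\langle x_\alpha\rangle_s=\frac1{s+2},\qquad\langle K^2\rangle_s=\frac{h^2+2|\kappa|^2}{(s+2)(s+4)} .
\]
With $X=Q_0^2-2\rho Q_{-1}$, formula \eqref{fj} becomes $4\pi f_2=\tr\langle sQ_0^2+X\rangle_s$. So
\[
4\pi a_0(y)=\tr\langle Q_0^2\rangle_0+\partial_s\big|_{s=0}\tr\langle X\rangle_s .
\]
Because $\langle1\rangle_s=1$, terms of $X$ that are independent of $\xi$ do not contribute. By \eqref{entries}, the entry of $X$ at $e^I$ is
\[
X\equiv\tfrac32K^2+c_IK-\sum_\alpha\big(\tfrac12\kappa_\alpha'+\kappa_\alpha^2\big)x_\alpha+\sum_{\alpha\in I}\kappa_\alpha^2x_\alpha .
\]
With $|\kappa_I|^2=\sum_{\alpha\in I}\kappa_\alpha^2$, the two contributions of $e^I$ are therefore
\begin{align*}
\langle Q_0^2\rangle_0&=\tfrac1{32}(h^2+2|\kappa|^2)+\tfrac12c_Ih+c_I^2,\\
\partial_s\big|_{s=0}\langle X\rangle_s&=-\tfrac9{64}(h^2+2|\kappa|^2)-\tfrac14\big(c_Ih-\tfrac12h'-|\kappa|^2+|\kappa_I|^2\big).
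\end{align*}
Adding them and using $h'=\Ric_{mm}+|\kappa|^2$, we obtain
\begin{equation}\label{dim3}
4\pi a_0(y)=\binom2q\frac{h^2+10|\kappa|^2+8\Ric_{mm}}{64}+\sum_{|I|=q}\Big(\sigma_I^2-\frac34h\sigma_I-\frac14|\kappa_I|^2\Big).
\end{equation}
Put $H_1=h/2$ and $H_2=\kappa_1\kappa_2$. The last sum equals $0$, $-\frac32H_2$, $\frac12H_2$ for $q=0,1,2$ respectively. So \eqref{dim3} is a combination of $h^2$, $|\kappa|^2$ and $\Ric_{mm}$. By the first paragraph of this section, \eqref{dim2} and \eqref{dim3} hold for every metric. The Gauss equation $2\Ric_{mm}=\tau_M-\tau_Y+2H_2$ gives
\[
h^2+10|\kappa|^2+8\Ric_{mm}=4\big(\tau_M-\tau_Y+11H_1^2-3H_2\big).
\]

It remains to find $a_1$ when $m=3$. The terms of order $\lambda$ in \eqref{mellin} and in Lemma \ref{lem:exp} are multiples of $\lambda^{1-s}/(s-1)$ and $\lambda^{1-s/2}/(s-2)$. Each contributes a multiple of $\lambda\ln\lambda-\lambda$ to the corresponding $\ln\Det$. Since $p(\lambda)$ contains no logarithm, these contributions cancel and $a_1=0$. We have proved the following result.

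\begin{theorem}\label{thm:values}
If $\dim M=2$, then
\[
a_0=\frac{1-2q\ln2}{2\pi}\int_Y\kappa\,dy\qquad(q=0,1).
\]
If $\dim M=3$, then $a_1=0$ and
\[
a_0=\begin{cases}
\frac1{64\pi}\int_Y\big(\tau_M-\tau_Y+11H_1^2-3H_2\big)\,dy,&q=0,\\[3pt]
\frac1{32\pi}\int_Y\big(\tau_M-\tau_Y+11H_1^2-15H_2\big)\,dy,&q=1,\\[3pt]
\frac1{64\pi}\int_Y\big(\tau_M-\tau_Y+11H_1^2+5H_2\big)\,dy,&q=2.
\end{cases}
\]
\end{theorem}

\noindent{\it Remark}: These values agree with those found in \cite[Theorems 4.3 and 4.5]{KL}.

\end{document}
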